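\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.7cm,right=2.7cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb R}
\def\M{\mathcal M}
\def\e{\varepsilon}
\def\one{\mathbf 1}
\def\Vol{\operatorname{vol}}

\title[A short proof of stability for Gel'fand's inverse problem]{A short proof of stability for Gel'fand's inverse interior spectral problem with a potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R30, 58J50, 53B21}

\begin{document}

\begin{abstract}
J.~Lu proved that approximate spectral data of $-\Delta_g+q$ on an open subset of a closed Riemannian manifold determine the manifold and the potential, with double-logarithmic stability. We give a short proof of this theorem. Given two manifolds with close data, we study the operator that matches their eigenfunctions. By unique continuation it almost preserves supports. Gaussian bounds for the heat kernel then compare the distances, and an Ambarzumian-type variational argument compares the potentials. The proof needs no bounds on the derivatives of the curvature tensor.
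\end{abstract}

\maketitle

\section{Introduction}

Gel'fand \cite{Ge} asked whether a Schr\"odinger operator can be recovered from its eigenvalues together with the boundary traces of its eigenfunctions. For Euclidean domains the answer is positive by \cite{NSU}. For Riemannian manifolds, uniqueness follows from the Boundary Control method \cite{B87,BK} and Tataru's unique continuation theorem \cite{T95}. On a closed manifold one observes the eigenfunctions on an open subset instead. This is the \emph{inverse interior spectral problem}, for which uniqueness was proved in \cite{KrKL}.

Stability requires a priori geometric bounds. Continuity without a rate is known under bounds on the Ricci curvature \cite{AKKLT,HL}. For $q=0$, double-logarithmic rates were derived in \cite{BKL,BILL} from quantitative forms of Tataru's theorem \cite{BKL16,LL}. Lu \cite{Lu} obtained such a rate for the metric and the potential together. That proof constructs bi-Lipschitz distance coordinates, cuts the manifold into slices, estimates the mass of the ground state on each slice, recovers distances by the main theorem of \cite{FILLN}, and recovers $q$ from a graph Laplacian. It assumes bounds on two covariant derivatives of the curvature tensor, and \cite{Lu} leaves open whether they are needed. The purpose of this paper is to give a proof that avoids these constructions and these bounds.

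\medskip
Let $\M=\M(n,D,K,v_0)$ be the class of closed connected smooth Riemannian manifolds $(M,g)$ of dimension $n\ge2$ with
\begin{equation}\label{class}
\operatorname{diam}(M)\le D,\qquad |\operatorname{Sec}(M)|\le K^2,\qquad \Vol(M)\ge v_0>0 .
\end{equation}
All functions are real, and $\|f\|_{C^{0,1}}=\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}$. We call $(M,g,q)$ \emph{admissible} if $(M,g)\in\M$ and $\|q\|_{C^{0,1}(M)}\le C_0$. Let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $H=-\Delta_g+q$, and let $\{\phi_j\}$ be an orthonormal basis of corresponding eigenfunctions. The \emph{spectral data} on an open set $U\subset M$ are the pairs $(\lambda_j,\phi_j|_U)$.

\begin{definition}[\cite{Lu}]
A collection $\{\lambda_j^a,\phi_j^a\}$ is a \emph{$\delta$-approximation} of the spectral data on $U$ if, for some choice of the basis $\{\phi_j\}$,
$$|\lambda_j-\lambda_j^a|<\delta,\qquad \|\phi_j-\phi_j^a\|_{C^{0,1}(U)}<\delta\qquad\text{for all } j\le\delta^{-1}.$$
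Let open sets $U\subset M$ and $U'\subset M'$ be identified by a Riemannian isometry. The data of two operators on these sets are \emph{$\delta$-close} if the data of one are a $\delta$-approximation of the data of the other.
\end{definition}

We write $d_L$ for the Lipschitz distance, that is, the infimum of $\log\max\{\operatorname{Lip}F,\operatorname{Lip}F^{-1}\}$ over all bi-Lipschitz homeomorphisms $F$. An \emph{$\e$-isometry} is a map that changes distances by less than $\e$ and whose image is an $\e$-net. A constant is \emph{uniform} if it depends only on $n,D,K,v_0,C_0$ and the radius $r_0$ below.

\begin{main}\label{main1}
There are a uniform constant $C_1$ and an exponent $\gamma=\gamma(n)>0$ with the following property. Let $(M,g,q)$ be admissible, let the open set $U\subset M$ contain a ball of radius $r_0$, and let $(U,g|_U)$ be given. For $0<\e\le1$ put $\delta=\exp(-\exp(C_1\e^{-1/\gamma}))$. Then every $\delta$-approximation of the spectral data on $U$ determines a Riemannian manifold $(\widehat M,\widehat g)$ and numbers $\widehat q_1,\dots,\widehat q_I$ such that:
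\begin{itemize}
\item[(1)] $\widehat M$ is diffeomorphic to $M$, and $d_L(M,\widehat M)\le\e$;
\item[(2)] there is a $3\e$-net $\{x_i\}_{i=1}^I$ in $M$ with $|\widehat q_i-q(x_i)|\le\e$ for all $i$.
\end{itemize}
\end{main}

This contains \cite[Theorem 1]{Lu}, where the class is smaller and the errors are written as $C\e^{1/12}$ and $C\e^{1/(80n)}$. (For $\e>1$, use the $\delta$ given by $\e=1$.) The next statement contains \cite[Theorem 2]{Lu}.

\begin{main}\label{main2}
There are uniform constants $C_2,\delta_0>0$ with the following property. Let $(M,g,q)$ and $(M',g',q')$ be admissible, and let $U\subset M$, $U'\subset M'$ be isometric open sets containing balls of radius $r_0$. Suppose that the spectral data on these sets are $\delta$-close, with $\delta<\delta_0$, and put
$$\omega(\delta)=C_2\big(\log|\log\delta|\big)^{-\gamma}.$$
Then $M$ and $M'$ are diffeomorphic, $d_L(M,M')\le\omega(\delta)$, and there is an $\omega(\delta)$-isometry $\Psi:M\to M'$ with $\sup_M|q-q'\circ\Psi|\le\omega(\delta)$.
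\end{main}

We prove Theorem \ref{main2} first. Let $T$ be a smoothed version of the map $\phi_j\mapsto\phi_j'$. It almost preserves norms, energies and heat flows. Call $z\in M$ and $z'\in M'$ \emph{partners} if they have nearly the same distances to all points of a fixed ball in $U$. The proof has three steps.
\begin{itemize}
\item[(i)] By unique continuation, $T$ moves almost no mass between points that are not partners.
\item[(ii)] Heat therefore passes between two points of $M$ no faster than between their partners. Gaussian bounds turn this into a comparison of distances.
\item[(iii)] Since $T$ preserves energy, $-\Delta_g+w$ is almost nonnegative, where $w=q-q'\circ\Psi$. The same fact on $M'$ shows that $\int_Mw$ is almost nonpositive. Together these force $w$ to be small.
\end{itemize}
Theorem \ref{main1} follows by matching the data against a finite list of models that is fixed in advance. This is the standard way to pass from conditional stability to reconstruction. It is a finite rule, but it is less explicit than the procedure of \cite{Lu}, and we make no claim about its efficiency.

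Several of these ideas have earlier sources. Step (i) is the basic principle of the Boundary Control method \cite{BK,BKL}, written as a comparison of two manifolds, and the smoothing in $T$ is the device of \cite{CGT}. Intertwining operators that preserve positivity or disjointness of supports exactly are studied in \cite{ABE,AK}. Distances are read from heat kernels, following Varadhan, in \cite{FILLN,HL}. The last part of (iii) is a quantitative form of the variational proof of Ambarzumian's theorem, see \cite{D13}.

Apart from standard comparison geometry and elliptic theory, we quote two results: quantitative unique continuation (Theorem \ref{uc}), and the passage from Gromov--Hausdorff to Lipschitz closeness (Theorem \ref{gh}). The proof in \cite{Lu} relies on both as well. We use no result proved in \cite{Lu}. The question posed there about a rate under Ricci curvature bounds is not addressed here.

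\section{Preliminaries}

The letters $c,C$ denote positive uniform constants that may change from line to line. Unmarked norms are $L^2$-norms or operator norms on $L^2$. We may assume $K>0$.

Since $|\lambda_1|\le C_0$, we may subtract $\lambda_1$ from $q$. Thus, until Section \ref{sec-proofs}, we assume
\begin{equation}\label{normal}
\lambda_1=0,\qquad \|q\|_{C^{0,1}(M)}\le 2C_0 .
\end{equation}
Then $H\ge0$. We put $\xi_j=\sqrt{\lambda_j}$. For $u=\sum u_j\phi_j$, the quantity $\|u\|_{H^1}^2$ is uniformly comparable to $\sum(1+\xi_j)^2u_j^2$.

The injectivity radius has a uniform lower bound $i_0$ \cite{Ch}. We decrease $r_0$ so that $r_0<i_0$, and set $r=r_0/4$. Volume comparison gives $\Vol(M)\le C$ and
\begin{equation}\label{vol}
\Vol B(z,b)=\nu_nb^n\big(1+O(b^2)\big)\quad\text{as } b\to0,
\end{equation}
uniformly, where $\nu_n$ is the volume of the Euclidean unit ball. In particular, every Borel set splits into at most $Ch^{-n}$ Borel pieces of diameter at most $h$, for $0<h<1$. By \cite{BBG} and the min-max principle,
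\begin{equation}\label{weyl}
\lambda_j\ge c(j-1)^{2/n}-2C_0 .
\end{equation}

Waves travel with unit speed: if $u=0$ on $B(x,s)$, then $\cos(t\sqrt H)u=0$ on $B(x,s-|t|)$. For $0<t\le1$, points $y,z$ and Borel sets $E,F$, the heat semigroup satisfies
\begin{equation}\label{heat}
e^{-tH}(y,z)\ge c\,e^{-d(y,z)^2/4t},\qquad \|\one_Fe^{-tH}\one_E\|\le Ce^{-d(E,F)^2/4t}.
\end{equation}
For $q=0$, the first bound is the Cheeger--Yau comparison \cite{CY} combined with the estimate of the hyperbolic heat kernel in \cite{DM}, and the second is the Davies--Gaffney inequality \cite{D92}. By the maximum principle, adding $q$ changes the kernel by a factor between $e^{-2C_0t}$ and $e^{2C_0t}$.

The first quoted result is \cite[Theorem 1.3]{LLY}, for the homogeneous equation and observation on a ball of the fixed radius $r$.

\begin{theorem}[\cite{LLY}]\label{uc}
Let $M\in\M$, $V=B(x,r)$ and $r/2\le\tau\le D$. Let $\mu\in C^1(M)$ be positive, with $\|\log\mu\|_{C^{0,1}}\le\Lambda$. Suppose that $\partial_t^2W=\mu^{-1}\operatorname{div}(\mu\nabla W)$ and
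$$\|W\|_{H^1(M\times[-\tau,\tau])}\le1,\qquad \|W\|_{H^1(V\times[-\tau,\tau])}\le\theta .$$
Put $\Omega_b=\{(y,t):y\notin V,\ d(y,V)+|t|<\tau-\sqrt b\}$. Then, for $0<b<b_0$,
$$\|W\|_{L^2(\Omega_b)}\le C_3\exp(b^{-C_4})\big(\log(1+b/\theta)\big)^{-1/2}.$$
Here $C_4$ depends only on $n$, while $C_3,b_0$ depend on $n,D,K,v_0,r,\Lambda$.
\end{theorem}

In \cite{LLY} the constants also depend on $\tau$. Rescaling the metric so that $\tau=1$ shows that they are uniform on the stated range. We need the following version for $H$.

\begin{lemma}\label{uc-H}
There is $\kappa=\kappa(n)\ge3$ such that the following holds for all $h$ below a uniform threshold. Let $\|v\|_{H^1}\le1$, $W=\cos(t\sqrt H)v$ and $r/2\le\tau\le D$. If $\|W\|_{H^1(B(x,r)\times[-\tau,\tau])}\le\theta\le h^4$, then
$$\|v\|_{L^2(B(x,\,r+\tau-h/2))}\le\exp(h^{-\kappa})\,|\log\theta|^{-1/4}.$$
\end{lemma}

\begin{proof}
Let $\phi>0$ be the normalized ground state, so that $\Delta_g\phi=q\phi$. The metric has uniform $C^{1,\alpha}$ bounds in harmonic charts of uniform size \cite{An}. Harnack's inequality and the interior gradient estimate \cite[Theorems 8.20, 8.32]{GT} therefore give $|\nabla\phi|\le C\phi$. As $\|\phi\|=1$, it follows that $\|\log\phi\|_{C^{0,1}}\le C$.

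The function $W/\phi$ solves the equation of Theorem \ref{uc} with $\mu=\phi^2$. Apply that theorem to $cW/\phi$ with $b=(h/4)^2$, and put $G=B(x,r+\tau-h/2)$. Since $G\times[0,h/4]\subset\Omega_b\cup(V\times[-\tau,\tau])$, we get
$$A:=\|W\|_{L^2(G\times[0,h/4])}\le C\exp\big((h/4)^{-2C_4}\big)|\log\theta|^{-1/2}.$$
By energy conservation, $A\le C$ and $\|\partial_tW(t)\|\le C$. The trace inequality in $t$ now gives
$$\|v\|_{L^2(G)}^2\le 4h^{-1}A^2+2A\|\partial_tW\|_{L^2(G\times[0,h/4])}\le Ch^{-1}A .$$
Take $\kappa=2C_4+3$.
\end{proof}

The second quoted result is a quantitative form of \cite[8.19]{Gr}. It is \cite[Proposition 1.7]{FIKLN}, applied at scale $\rho^{1/3}$ with distortion parameter $2(1+K^2)\rho^{2/3}$.

\begin{theorem}[\cite{Gr,FIKLN}]\label{gh}
Let $M,M'\in\M$ admit $\rho$-isometries in both directions, with $\rho$ below a uniform threshold. Then they are diffeomorphic, and $d_L(M,M')\le C\rho^{2/3}$.
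\end{theorem}

\section{Distance coordinates}

A point is located by its distances to the points of a ball. A H\"older estimate is enough for us, and it holds regardless of the cut locus. Estimates of this kind are known, see \cite{Iv,FILLN}. We include the proof.

\begin{lemma}\label{coord}
Let $M\in\M$ and $p,y,z\in M$, and put $\theta=\max_{d(p,x)\le2r}|d(x,y)-d(x,z)|$. Then $d(y,z)\le C\sqrt\theta$.
\end{lemma}

\begin{proof}
Rescale so that $K=1$, and note that $\theta\le D$. If $d(p,y)\le2r$, the choice $x=y$ gives $d(y,z)\le\theta$. Otherwise, let $x$ be the point with $d(p,x)=r$ on a shortest path $[py]$. Put $\ell=d(x,y)$ and $m=d(x,z)$. Then
$$|\ell-m|\le\theta,\qquad d(p,z)\ge r+\ell-\theta\ge r+m-2\theta .$$
If $m=0$, then $d(y,z)\le\theta$ again. If $m>0$, let $\alpha$ be the angle between $[xy]\subset[py]$ and a shortest path $[xz]$. Toponogov's theorem for the two hinges at $x$, whose angles are $\pi-\alpha$ and $\alpha$, gives
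\begin{align*}
\cosh d(p,z)&\le\cosh(r+m)-(1-\cos\alpha)\sinh r\sinh m,\\
\cosh d(y,z)&\le\cosh(\ell-m)+(1-\cos\alpha)\sinh\ell\sinh m .
\end{align*}
The first line yields $(1-\cos\alpha)\sinh m\le C\theta$. The second then yields $\cosh d(y,z)\le1+C\theta$.
\end{proof}

\section{Comparison of metric structures}\label{sec-metric}

In this section and the next we are in the setting of Theorem \ref{main2}, and both operators are normalized by \eqref{normal}. Primes mark objects on $M'$. A Riemannian isometry preserves geodesics, so the given one identifies a ball $B=B(p,4r)\subset U$ with a ball of the same radius in $M'$. It also identifies $B(x,s)$ with $B'(x,s)$ whenever $d(p,x)\le2r$ and $s\le2r$. With $J=\lfloor\delta^{-1}\rfloor$, we have
\begin{equation}\label{close}
|\lambda_j-\lambda_j'|\le2\delta,\qquad\|\phi_j-\phi_j'\|_{H^1(B)}\le C\delta\qquad(j\le J).
\end{equation}
Together with \eqref{weyl}, this implies
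\begin{equation}\label{freq}
(1+\xi_j)|\xi_j-\xi_j'|\le C\sqrt\delta\quad(j\le J),\qquad\quad \xi_j\ge c\,\delta^{-1/n}\quad(j>J).
\end{equation}
Define a length $h$ and an error level $\eta$ by
\begin{equation}\label{param}
\delta=\exp\big(-\exp(h^{-\kappa-1})\big),\qquad\eta=\exp(-h^{-3}).
\end{equation}
We always take $\delta$ below a uniform threshold. Then $\delta$ is smaller than any fixed power of $\eta$, and $\eta$ is smaller than any fixed power of $h$.

\subsection{Matching the eigenfunctions}

The function
$$\psi(s)=\int_{-1}^1(1-|\sigma|)\cos(\sigma s)\,d\sigma=\Big(\frac{\sin(s/2)}{s/2}\Big)^2$$
is $1$-Lipschitz, with $\psi(0)=1$ and $0\le\psi(s)\le\min\{1,4s^{-2}\}$. In particular, $s\psi(s)\le2$. Put $m_j=\min\{\psi(\eta\xi_j),\psi(\eta\xi_j')\}$ for $j\le J$ and $m_j=0$ for $j>J$, and define
$$T:L^2(M)\to L^2(M'),\qquad T\phi_j=m_j\phi_j' .$$
Exchanging the two manifolds replaces $T$ by $T^*$, so every statement below has a symmetric counterpart. Clearly $\|T\|\le1$ and $\|Tu\|_{H^1}\le C\eta^{-1}\|u\|$.

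\begin{lemma}\label{T}
For $u\in H^1(M)$ and $t=h^2$,
\begin{gather}
\|u-T^*Tu\|\le C\eta\|u\|_{H^1},\label{T1}\\
\|e^{-tH}-T^*e^{-tH'}T\|\le C\eta/h,\label{T2}\\
\int_{M'}\big(|\nabla Tu|^2+q'(Tu)^2\big)\le\int_M\big(|\nabla u|^2+qu^2\big)+2\delta\|u\|^2 .\label{T3}
\end{gather}
\end{lemma}

\begin{proof}
All three statements are diagonal in the basis $\{\phi_j\}$. We have $0\le1-m_j^2\le2\eta(1+\xi_j)$. For $j\le J$ this holds because $1-m_j\le\eta\max\{\xi_j,\xi_j'\}$, and for $j>J$ because $\eta\xi_j\ge1$. This proves \eqref{T1}. It also gives
$$|e^{-t\lambda_j}-m_j^2e^{-t\lambda_j'}|\le2\eta(1+\xi_j)e^{-h^2\xi_j^2}+2\delta\le C\eta/h,$$
which is \eqref{T2}. Finally, $m_j^2\lambda_j'\le\lambda_j+2\delta$ gives \eqref{T3}.
\end{proof}

The next lemma is the only place where we use the values of the eigenfunctions on $U$.

\begin{lemma}\label{ball}
Let $d(p,x)\le2r$ and $0<s\le D$. If $\|u\|=1$ and $u=0$ on $B(x,s)$, then
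$$\|Tu\|_{L^2(B'(x,s-h))}\le\eta^2 .$$
\end{lemma}

\begin{proof}
Write $u=\sum u_j\phi_j$, and consider the waves
\begin{align*}
W(t)&=\sum u_ja_j(t)\phi_j,& a_j(t)&=\psi(\eta\xi_j)\cos(t\xi_j),\\
W'(t)&=\cos(t\sqrt{H'})Tu=\sum u_j\tilde a_j(t)\phi_j',&\tilde a_j(t)&=m_j\cos(t\xi_j').
\end{align*}
Since $W(t)=\int_{-1}^1(1-|\sigma|)\cos\big((t+\eta\sigma)\sqrt H\big)u\,d\sigma$, finite speed of propagation gives
\begin{equation}\label{vanish}
W(t)=0\quad\text{on }B(x,s-\eta-|t|).
\end{equation}
On $B$ we have
$$W-W'=\sum_{j\ge1}u_j(a_j-\tilde a_j)\phi_j+\sum_{j\le J}u_j\tilde a_j(\phi_j-\phi_j').$$
Let $|t|\le D$. The first sum is an orthogonal expansion on $M$. By \eqref{freq} and the properties of $\psi$, its coefficients satisfy
$$(1+\xi_j)|a_j-\tilde a_j|+|\partial_t(a_j-\tilde a_j)|\le
\begin{cases}
C(1+\xi_j)|\xi_j-\xi_j'|\le C\sqrt\delta,&j\le J,\\
C\eta^{-2}\xi_j^{-1}\le C\eta^{-2}\delta^{1/n},&j>J.
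\end{cases}$$
In the second sum we use \eqref{close}, together with $|\tilde a_j|+|\partial_t\tilde a_j|\le3/\eta$ and $\sum_{j\le J}|u_j|\le\delta^{-1/2}$. As $n\ge2$, we obtain
\begin{equation}\label{waves}
\|(W-W')(t)\|_{H^1(B)}+\|\partial_t(W-W')(t)\|_{L^2(B)}\le C\eta^{-2}\delta^{1/n}.
\end{equation}

If $s\le2r$, then $B(x,s)\subset B$, and the claim follows from \eqref{vanish} and \eqref{waves} at $t=0$.

If $s>2r$, put $\tau=s-r-\eta$. Then $W=0$ on $B(x,r)\times[-\tau,\tau]$. By \eqref{waves}, Lemma \ref{uc-H} applies on $M'$ to $v=\eta^2Tu$, with $\theta=\delta^{1/(2n)}$. Since $r+\tau-h/2\ge s-h$ and $\kappa\ge3$, it gives
\begin{equation*}
\|Tu\|_{L^2(B'(x,s-h))}\le C\eta^{-2}\exp\big(h^{-\kappa}-\tfrac14h^{-\kappa-1}\big)\le\eta^2 .\qedhere
\end{equation*}
\end{proof}

For $z\in M$ and $z'\in M'$, put
$$\Gamma(z,z')=\max_{d(p,x)\le2r}|d(x,z)-d'(x,z')| .$$
This function is $1$-Lipschitz in each variable. We call $z$ and $z'$ \emph{partners}, and write $z\sim z'$, if $\Gamma(z,z')\le4h$. This is a closed relation.

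\begin{proposition}\label{local}
If $E\subset M$ and $E'\subset M'$ are Borel sets with $\Gamma>3h$ on $E\times E'$, then $\|\one_{E'}T\one_E\|\le\eta$.
\end{proposition}

\begin{proof}
Split each set into at most $Ch^{-n}$ nonempty pieces of diameter at most $h$. Take pieces $F\subset E$ and $F'\subset E'$, and points $z\in F$ and $z'\in F'$. There is $x$ with $d(p,x)\le2r$ and $|d(x,z)-d'(x,z')|>3h$. By symmetry we may assume $d(x,z)>d'(x,z')+3h$. With $s=d(x,z)-h$, the set $F$ misses $B(x,s)$, and $F'\subset B'(x,s-h)$. Lemma \ref{ball} gives $\|\one_{F'}T\one_F\|\le\eta^2$. Summing over all pairs of pieces gives the bound $Ch^{-2n}\eta^2\le\eta$.
\end{proof}

\subsection{Comparison of distances}

\begin{proposition}\label{dist}
Every point of $M$ and every point of $M'$ has a partner. Moreover, with $\rho=C\sqrt h$,
\begin{equation}\label{distortion}
|d(y,z)-d'(y',z')|\le\rho\qquad\text{whenever }y\sim y'\text{ and }z\sim z'.
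\end{equation}
\end{proposition}

\begin{proof}
Let $G_y\subset M'$ be the set of partners of $y$. By Lemma \ref{coord} on $M'$, its diameter is at most $C\sqrt h$.

Put $u=\one_{B(y,h)}$, $v=\one_{B(z,h)}$ and $t=h^2$. By Proposition \ref{local}, $Tu$ has norm at most $C\eta$ outside $G_y$, and $Tv$ has norm at most $C\eta$ outside $G_z$. Hence \eqref{heat} and \eqref{T2} give
\begin{align*}
ch^{2n}\exp\Big(-\frac{(d(y,z)+2h)^2}{4h^2}\Big)\le\langle e^{-tH}u,v\rangle
&\le\langle e^{-tH'}\one_{G_y}Tu,\one_{G_z}Tv\rangle+C\eta/h\\
&\le C\exp\Big(-\frac{d'(G_y,G_z)^2}{4h^2}\Big)+C\eta/h,
\end{align*}
where the last exponential is read as $0$ if $G_y$ or $G_z$ is empty. The left side is at least $\exp(-Ch^{-2})$, whereas $\eta=\exp(-h^{-3})$. So the term $C\eta/h$ can be absorbed on the left. It follows that $G_y$ and $G_z$ are nonempty, and that
$$d'(G_y,G_z)^2\le(d(y,z)+2h)^2+Ch^2|\log h| .$$
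Adding the diameters of $G_y$ and $G_z$, we get $d'(y',z')\le d(y,z)+C\sqrt h$. Exchanging $M$ and $M'$ proves the remaining claims.
\end{proof}

\section{Comparison of the potentials}

We transfer each potential to the other manifold by
$$f(z)=\min_{z'\sim z}q'(z'),\qquad f'(z')=\min_{z\sim z'}q(z),$$
and put $w=q-f$ on $M$ and $w'=q'-f'$ on $M'$. The functions $f,f'$ are bounded and lower semicontinuous. By \eqref{distortion},
\begin{equation}\label{w}
|w(y)-w(z)|\le C\big(d(y,z)+\rho\big),\qquad|q(z)-q'(z')|\le|w(z)|+C\rho\quad\text{if }z\sim z'.
\end{equation}

\begin{lemma}\label{positive}
For all $u\in H^1(M)$,
$$\int_M\big(|\nabla u|^2+wu^2\big)\ge-C\eta\|u\|_{H^1}^2 .$$
\end{lemma}

\begin{proof}
Assume $\|u\|_{H^1}=1$. For $a\in\R$, put $E=\{f>a\}$ and $E'=\{q'>a\}$. By the definition of $f$, all partners of points of $E$ lie in $E'$. So $\|\one_ET^*\one_{M'\setminus E'}\|\le\eta$ by Proposition \ref{local}. With \eqref{T1}, this gives
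$$\|\one_Eu\|\le\|\one_ET^*Tu\|+C\eta\le\|\one_{E'}Tu\|+C\eta .$$
Square this inequality and integrate over $|a|\le2C_0$:
$$\int_M(f+2C_0)u^2\le\int_{M'}(q'+2C_0)(Tu)^2+C\eta .$$
Since $\|Tu\|\le\|u\|$, we may drop $2C_0$ from both sides. Then \eqref{T3} yields
\begin{equation*}
\int_Mfu^2\le\int_{M'}q'(Tu)^2+C\eta\le\int_M\big(|\nabla u|^2+qu^2\big)+C\eta .\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{mean}
We have $\int_Mw\le C\sqrt\rho$.
\end{lemma}

\begin{proof}
The counterpart of Lemma \ref{positive} on $M'$, applied to the constant function $1$, gives $\int_{M'}w'\ge-C\eta$. So it suffices to prove $\int_Mw+\int_{M'}w'=O(b)$, where $b=\sqrt\rho$. Consider the compact set
$$N=\{(z,z')\in M\times M':\ d'(y',z')\le b\text{ for some partner }y'\text{ of }z\}.$$
By \eqref{distortion}, the slice of $N$ over a point of either manifold lies between the closed balls of radii $b-\rho$ and $b+\rho$ about any partner of that point. This has two consequences. First, by \eqref{vol}, every slice has volume $\nu_nb^n(1+O(b))$. Second, for $(z,z')\in N$,
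$$|w(z)+w'(z')|\le|q(z)-f'(z')|+|q'(z')-f(z)|\le Cb .$$
Integrate $w(z)+w'(z')$ over $N$, apply Fubini's theorem to each summand, and divide by $\nu_nb^n$. As $w$ and $w'$ are uniformly bounded, the claim follows.
\end{proof}

\begin{proposition}\label{potential}
If $z\sim z'$, then $|q(z)-q'(z')|\le C\rho^{1/(4n+8)}$.
\end{proposition}

\begin{proof}
Put $b=\rho^{1/(4n+8)}$ and $\zeta=\max\{b-d(z,\cdot),0\}$. Apply Lemma \ref{positive} to $u=1+s\zeta$ with $|s|\le1$, and use Lemma \ref{mean}:
$$-C\eta\le\int_Mw+2s\int_Mw\zeta+Cs^2\le C\sqrt\rho+2s\int_Mw\zeta+Cs^2 .$$
The two choices $s=\pm\rho^{1/4}$ give $|\int_Mw\zeta|\le C\rho^{1/4}=Cb^{n+2}$. On the other hand, $\int_M\zeta\ge cb^{n+1}$, and $|w-w(z)|\le Cb$ on the support of $\zeta$ by \eqref{w}. Hence $|w(z)|\le Cb$, and the second part of \eqref{w} finishes the proof.
\end{proof}

\section{Proofs of main results}\label{sec-proofs}

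\begin{proof}[Proof of Theorem \ref{main2}]
Let $\Psi$ send each point of $M$ to one of its partners. (The relation is compact, so a Borel choice is possible.) By Proposition \ref{dist}, $\Psi$ is a $2\rho$-isometry, and the same construction gives one from $M'$ to $M$. By Theorem \ref{gh}, the manifolds are diffeomorphic and $d_L(M,M')\le C\rho^{2/3}$.

The normalization \eqref{normal} changed $q-q'\circ\Psi$ by the difference of the original first eigenvalues, which is less than $\delta$. So for the original potentials Proposition \ref{potential} gives
$$\sup_M|q-q'\circ\Psi|\le C\rho^{1/(4n+8)} .$$
Since $\rho=C\sqrt h$ and $h=(\log|\log\delta|)^{-1/(\kappa+1)}$, the theorem holds with $\gamma=1/\big((8n+16)(\kappa+1)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Fix $p\in U$ such that all geodesics from $p$ of length less than $r_0$ stay in $U$. This condition involves only $(U,g|_U)$, and it says that $B=B(p,r_0)\subset U$. Put $B_0=B(p,r_0/2)$ and $J=\lfloor\delta^{-1}\rfloor$.

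A \emph{model} is an admissible triple $(M',g',q')$, together with an orthonormal eigenbasis and a Riemannian isometry of $B$ onto an open subset of $M'$. Its \emph{record} is
$$(\lambda_j',\phi_j'|_{B_0})_{j\le J}\in\big(\R\times C^{0,1}(B_0)\big)^J,$$
and we give this space the maximum norm. The set of all records is totally bounded. Indeed, by the min-max principle, $|\lambda_j'|$ is at most $C_0$ plus the $j$-th Dirichlet eigenvalue of $B$. Interior elliptic estimates in $B$ then bound $\phi_j'$ in $C^{1,1/2}(\overline{B_0})$, and the Arzel\`a--Ascoli theorem applies.

Fix a finite list of models such that every record is at distance less than $\delta$ from a listed record. In each listed model, fix a finite $\e$-net. These choices depend only on $\e$, the a priori constants and $(B,g|_B)$.

Given the approximate data, let $(\widehat M,\widehat g,\widehat q)$ be the first listed model whose record is at distance less than $2\delta$ from $(\lambda_j^a,\phi_j^a|_{B_0})_{j\le J}$. Such a model exists, because $(M,g,q)$ with a suitable basis is itself a model. Let $\{y_i\}_{i=1}^I$ be the net fixed in $\widehat M$, and put $\widehat q_i=\widehat q(y_i)$.

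The data of $\widehat M$ and $M$ on $B_0$ are $3\delta$-close. Apply Theorem \ref{main2} with radius $r_0/2$, taking $C_1$ so large that $3\delta<\delta_0$ and $\omega(3\delta)\le\e$. This proves (1). It also gives an $\e$-isometry $\Psi:\widehat M\to M$ with $|\widehat q-q\circ\Psi|\le\e$. The points $x_i=\Psi(y_i)$ form a $3\e$-net in $M$ and satisfy (2).
\end{proof}

\end{document}
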